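# A short proof of the volume bound for Minkowski sums, and its exact form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_1,\dots,K_d\subset\mathbb R^d$ be convex bodies of volume at least $1$ with mixed volume $m$. Averkov, Borger and Soprunov proved that $\operatorname{Vol}(K_1+\dots+K_d)=O(m^d)$. We prove this in a few lines, with a better constant, by applying the Aleksandrov–Fenchel inequality to partial sums of the bodies. A second short argument gives the exact bound $(m+d-1)^d$, which they conjectured, and its equality cases.

## 1. Introduction

Throughout, $d\ge2$, and a *body* is a compact convex subset of $\mathbb R^d$ with nonempty interior. We write $\operatorname{Vol}$ for $d!$ times Lebesgue measure; the normalization plays no role. The mixed volume $V$ of $d$ bodies is positive and symmetric, is Minkowski linear in each argument, and satisfies $V(K,\dots,K)=\operatorname{Vol}(K)$ [S, §5.1]. We consider bodies $K_1,\dots,K_d$ with

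$$\operatorname{Vol}(K_1),\dots,\operatorname{Vol}(K_d)\ge1,\qquad V(K_1,\dots,K_d)=m. \tag{H}$$

### Previous results

In his work on polynomial systems solvable by radicals, Esterov [E] bounded $\operatorname{Vol}(K_1+\dots+K_d)$ by $O(m^{2^d})$ and asked for a sharper estimate. The main theorem of Averkov, Borger and Soprunov [ABS, Theorem 1.1] gives the correct order $O(m^d)$. Its explicit form [ABS, Theorem 4.9] is

$$\operatorname{Vol}(K_1+\dots+K_d)\le 2^{\,d(d-1)\binom{\lfloor d/2\rfloor}{2}}\,d^d\,m^d. \tag{1}$$

They conjectured that the maximum of $\operatorname{Vol}(K_1+\dots+K_\ell)$ under (H) is $(m+\ell-1)^d$ [ABS, Conjecture 1.5]. They proved this for $\ell=1$, for $d=2$, and, with computer assistance, for $d=3$.

Multiplicative inequalities between mixed volumes have recently been studied through bounded ratios of Lorentzian polynomials [BRS, CGLWW]. However, I know of no other published proof of the $O(m^d)$ theorem, and of no proof of the remaining cases of the conjecture.

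### What is new

The main contribution is the proof, in Section 3, of the following form of the $O(m^d)$ theorem.

**Theorem 1.** *Under* (H), $\ \operatorname{Vol}(K_1+\dots+K_d)\le d^d\,m^d$.

This is (1) with the power of $2$ removed. If $Q$ has volume $1$, the tuple $(mQ,Q,\dots,Q)$ has a sum of volume $(m+d-1)^d$. So the exponent $d$ is optimal, and the case $m=1$ shows that the constant $d^d$ cannot be lowered.

The proof in [ABS] expands the volume of the sum and bounds each resulting mixed volume separately. It uses concavity relations on simplices, a "square inequality" and its generalization, approximate log-concavity in further directions, and a construction of admissible lattice paths. Our proof uses none of these. It assembles the sum inside one argument of the mixed volume by repeating a single step $d-1$ times.

The later sections are not needed for Theorem 1. They settle the conjecture, also in less than a page.

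**Theorem 2.** *Under* (H), *for every* $1\le \ell\le d$,

$$\operatorname{Vol}(K_1+\dots+K_\ell)\le (m+\ell-1)^d .$$

*Equality holds if and only if there are a body $Q$ of volume $1$ and an index $j\le\ell$ such that $K_j$ is a translate of $mQ$ and every other $K_i$ is a translate of $Q$.*

The proof of Theorem 2 passes through Gurvits's van der Waerden inequality for mixed volumes [G], of which we include a short proof. The new point is its application to this problem. Section 5 recovers the bounds of [ABS] on the order of growth of the individual mixed volumes.

## 2. Classical tools

Put $\rho(K)=\operatorname{Vol}(K)^{1/d}$, so that $\rho(tK)=t\rho(K)$ for $t\ge0$. The notation $K[j]$ means that the argument $K$ is repeated $j$ times.

As in [E] and [ABS], the basic tool is the Aleksandrov–Fenchel inequality [S, Theorem 7.3.1]. For bodies $A,B$ and a $(d-2)$-tuple $\mathcal C$ of bodies,

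$$V(A,B,\mathcal C)^2\ge V(A,A,\mathcal C)\,V(B,B,\mathcal C). \tag{AF}$$

We also use two textbook consequences, the general Minkowski inequality [S, (7.64)] and the Brunn–Minkowski inequality [S, Theorem 7.1.1]:

$$V(L_1,\dots,L_d)\ge\rho(L_1)\cdots\rho(L_d), \tag{M}$$

$$\rho(L_1+\dots+L_n)\ge\rho(L_1)+\dots+\rho(L_n). \tag{BM}$$

The appendix recalls how both follow from (AF) in a few lines.

## 3. Proof of Theorem 1

Given bodies $A,B$ and a $(d-2)$-tuple $\mathcal C$, (AF) shows that some $L\in\{A,B\}$ satisfies $V(L,L,\mathcal C)\le V(A,B,\mathcal C)$. Then both $V(A,L,\mathcal C)$ and $V(B,L,\mathcal C)$ are at most $V(A,B,\mathcal C)$. By linearity,

$$V(A,B,\mathcal C)\ \ge\ V\big((1-\lambda)A+\lambda B,\ L,\ \mathcal C\big)\qquad(0\le\lambda\le1). \tag{2}$$

Let $M_k=\frac1k(K_1+\dots+K_k)$. For $k=2,\dots,d$ in turn, apply (2) to the first and $k$-th arguments, with $A=M_{k-1}$, $B=K_k$ and $\lambda=1/k$. This gives bodies $L_k\in\{M_{k-1},K_k\}$ such that

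$$m=V(M_1,K_2,\dots,K_d)\ \ge\ V(M_2,L_2,K_3,\dots,K_d)\ \ge\ \cdots\ \ge\ V(M_d,L_2,\dots,L_d).$$

Each $L_k$ has volume at least $1$, by (H) and (BM). So by (M) the last term is at least $\rho(M_d)$. Hence $\rho(K_1+\dots+K_d)\le dm$. $\qquad\blacksquare$

**Remark.** It is shown in [ABS, §3] that the instances of (AF) whose arguments all lie in $\{K_1,\dots,K_d\}$ yield only an exponent that is exponential in $d$. The proof above avoids this obstruction because it applies (AF) to the averages $M_k$. Averaging two arguments of a multilinear form is a familiar device, used for example in Egorychev's proof of the van der Waerden conjecture [Eg].

## 4. The exact bound

To obtain the exact bound, we rescale before averaging and place the average in every argument treated so far. The resulting statement is a form of Gurvits's inequality [G, Theorem 2.1]. His proof is also an induction based on (AF), phrased in terms of capacities of polynomials.

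**Lemma 3 (Gurvits).** *For any bodies $K_1,\dots,K_d$ with mixed volume $m$, there are $t_1,\dots,t_d>0$ such that*

$$t_1\cdots t_d=1\qquad\text{and}\qquad \rho(t_1K_1+\dots+t_dK_d)\le d\,m^{1/d}.$$

*Proof.* We show by induction on $k$ that there is a body $N_k=\frac1k(t_1K_1+\dots+t_kK_k)$, with positive weights $t_i$ of product $1$, such that

$$V(N_k[k],K_{k+1},\dots,K_d)\le m .$$

The weights may depend on $k$. The case $k=d$ is the lemma, and for $k=1$ we take $N_1=K_1$.

Let $k\ge2$ and $\mathcal C=(K_{k+1},\dots,K_d)$. For $s>0$ put

$$A=sN_{k-1},\qquad B=s^{1-k}K_k,\qquad w_j=V(A[k-j],B[j],\mathcal C)\quad(0\le j\le k).$$

The number $w_1$ does not depend on $s$, and $w_1\le m$ by induction. The number $w_0$ is a positive constant times $s^k$. So we can choose $s$ with $w_0=w_1$. By (AF) the ratios $w_{j+1}/w_j$ are nonincreasing, and the first equals $1$. Hence $w_j\le m$ for all $j$.

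Set $N_k=\frac{k-1}{k}A+\frac1kB$. By multilinearity, $V(N_k[k],\mathcal C)$ is a convex combination of the $w_j$, so it is at most $m$. The weights of $N_k$ are $st_1,\dots,st_{k-1},s^{1-k}$, and their product is $1$. $\qquad\blacksquare$

**Proof of the inequality in Theorem 2.** Let $S=K_1+\dots+K_d$ and $x=\rho(S)-(d-1)$. By (BM), $x\ge1$. Take the weights from Lemma 3, and let $t_j$ be the smallest. Since the bodies are convex,

$$\sum_i t_iK_i=t_jS+\sum_{i\ne j}(t_i-t_j)K_i .$$

We apply in turn Lemma 3, (BM), the hypothesis $\rho(K_i)\ge1$, and the arithmetic–geometric mean inequality:

$$d\,m^{1/d}\ \ge\ \rho\Big(\sum_i t_iK_i\Big)\ \ge\ t_j\rho(S)+\sum_{i\ne j}(t_i-t_j)\rho(K_i)\ \ge\ t_jx+\sum_{i\ne j}t_i\ \ge\ d\,x^{1/d}. \tag{3}$$

Thus $x\le m$, that is, $\rho(S)\le m+d-1$. One more use of (BM) gives

$$\rho(K_1+\dots+K_\ell)\ \le\ \rho(S)-\sum_{i>\ell}\rho(K_i)\ \le\ m+\ell-1. \tag{4}$$

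**Proof of the equality statement.** The tuples described in the theorem clearly give equality. For the converse we use the classical fact that equality in (BM) holds only when the bodies are homothetic [S, Theorem 7.1.1].

Suppose that $\rho(K_1+\dots+K_\ell)=m+\ell-1$. Then (4) forces $x=m$, and $\rho(K_i)=1$ for all $i>\ell$.

If $m=1$, then $\rho(S)=d$. So every $K_i$ has volume $1$, and (BM) is an equality for $K_1+\dots+K_d$. The $K_i$ are therefore translates of one another.

Now let $m>1$. Since $x=m$, all four inequalities in (3) are equalities. For each $i\ne j$, the fourth gives $t_i=mt_j>t_j$. The third then gives $\rho(K_i)=1$, and the second shows that $K_i$ is homothetic to $S$. Hence each $K_i$ with $i\ne j$ is a translate of $Q=S/\rho(S)$.

It follows that $K_j+(d-1)Q$ is a translate of $S=(m+d-1)Q$. Subtracting support functions shows that $K_j$ is a translate of $mQ$. Finally, $\rho(K_j)=m>1$ forces $j\le\ell$. $\qquad\blacksquare$

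## 5. Individual mixed volumes

The proof in [ABS] also shows that $V(K_1[p_1],\dots,K_d[p_d])=O(m^{\max_i p_i})$. This refinement follows from Lemma 3 as well. Our constant is smaller than theirs for large $d$, though not for small $d$.

**Corollary 4.** *Assume* (H). *Let $p_1,\dots,p_d$ be nonnegative integers with sum $d$ and maximum $q\ge2$. Then*

$$V(K_1[p_1],\dots,K_d[p_d])\le (ed)^d\,m^q .$$

(For $q=1$ the left side equals $m$.)

*Proof.* Take the weights from Lemma 3. Keeping one term of the multilinear expansion of $\operatorname{Vol}(\sum_i t_iK_i)\le d^dm$, and using $\prod_i t_i=1$, we get

$$V(K_1[p_1],\dots,K_d[p_d])\ \le\ d^dm\prod_i t_i^{-p_i}\ =\ d^dm\prod_i t_i^{\,q-p_i}.$$

By (BM) and Lemma 3, $\sum_i t_i\le d\,m^{1/d}$. So the last product has $d(q-1)$ factors, counted with multiplicity, whose sum is at most $qd\,m^{1/d}$. By the arithmetic–geometric mean inequality, the product is at most

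$$\Big(\frac{q}{q-1}\Big)^{d(q-1)}m^{q-1}\le e^d\,m^{q-1}.\qquad\blacksquare$$

## Appendix: (M) and (BM) from (AF)

These derivations are standard. By (AF), the positive sequence $w_j=V(A[k-j],B[j],\mathcal C)$, $0\le j\le k$, is log-concave, so $w_1\ge\min(w_0,w_k)$. By induction on $k$, it follows that

$$V(L_1,\dots,L_d)\ge V(L_i[k],L_{k+1},\dots,L_d)\quad\text{for some } i\le k .$$

Taking $k=d$ proves (M) when every $L_i$ has volume $1$, and scaling gives the general case. Expanding $\operatorname{Vol}(L_1+\dots+L_n)$ by multilinearity and applying (M) to each term gives (BM).

## References

Statement numbers in [ABS] and [G] refer to the arXiv versions.

**[ABS]** G. Averkov, C. Borger, I. Soprunov, *Inequalities between mixed volumes of convex bodies: volume bounds for the Minkowski sum*, Mathematika 66 (2020). arXiv:2002.03065.

**[BRS]** A. Bathija, P. Rohatgi, D. Soskin, *Bounded ratios for Lorentzian polynomials*, arXiv:2609.05341 (2026).

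**[CGLWW]** D. Chen, B. Gan, I. Liu, Z. Wang, C. Wu, *Bounded ratios of Lorentzian polynomials I: the ternary theory and optimal bounding constants*, arXiv:2609.06145 (2026).

**[E]** A. Esterov, *Galois theory for general systems of polynomial equations*, Compositio Math. 155 (2019), 229–245.

**[Eg]** G. P. Egorychev, *The solution of van der Waerden's problem for permanents*, Adv. Math. 42 (1981), 299–305.

**[G]** L. Gurvits, *A polynomial-time algorithm to approximate the mixed volume within a simply exponential factor*, Discrete Comput. Geom. 41 (2009), 533–555. arXiv:cs/0702013.

**[S]** R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd expanded ed., Cambridge University Press, 2014.
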